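\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Hy}{\mathbf{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sech}{sech}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Immersible convex domains]{Isometric immersions into $\R^{2n-1}$ of convex hyperbolic domains with ideal boundary of full dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge2$ we construct a convex domain in $\Hy^n$ whose ideal boundary is a Cantor set of Hausdorff dimension $n-1$, and which has a smooth isometric immersion into $\R^{2n-1}$. It follows that an ideal polygon in $\Hy^2$ is combinatorially equivalent to one that can be immersed in $\R^3$ if and only if it contains no half-plane. The main ingredient is a neck of fixed size along which the radii of a pseudosphere can be reduced by any factor.
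\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and $m=n-1$, and let $\Hy^n$ be the half-space $\{(y,z):y\in\R^m,\ z>0\}$ with the metric $z^{-2}(|dy|^2+dz^2)$. For a closed subset $E$ of the sphere at infinity $\R^m\cup\{\infty\}$, we denote by $\hull(E)$ its hyperbolic convex hull. The $\rho$-neighbourhood of $\hull(E)$ is a convex domain with ideal boundary $E$. Implied constants depend only on $n$.

We study isometric immersions of parts of $\Hy^n$ into $\R^{2n-1}$. By a theorem of Cartan \cite{cartan}, no smaller target is possible, even locally. A set is \emph{immersible} if some open set containing it has such an immersion of class $C^\infty$. Two maps are \emph{congruent} on a set if they differ there by an isometry of $\R^{2n-1}$. The basic example is Schur's pseudosphere \cite{schur}. Given radii $\eps=(\eps_1,\dots,\eps_m)$, $\eps_j>0$, it is the map
\begin{equation}\label{schur}
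X_\eps(y,z)=\Big(\frac{\eps_1}{z}e^{iy_1/\eps_1},\dots,\frac{\eps_m}{z}e^{iy_m/\eps_m},\ \int\sqrt{1-\frac{|\eps|^2}{z^2}}\,\frac{dz}{z}\Big)
\end{equation}
from the horoball $\{z>|\eps|\}$ to $\C^m\times\R$.

Hilbert \cite{hilbert} proved that $\Hy^2$ is not immersible, and the same has long been conjectured for $\Hy^n$. See \cite{nik}, \cite{dov} for partial results, and the preprint \cite{moore2} for an announced proof, which we do not use. Immersions of $\Hy^n$ into $\R^{2n}$ were recently obtained in \cite{r2n}.

The problem of deciding which unbounded parts of $\Hy^2$ are immersible was pursued by Poznyak and his school; see \cite{roz}, \cite{hh}. Poznyak treated strips \cite{poz1}. He also treated the ideal polygons with finitely many sides, and two classes with infinitely many \cite{poz2}. Kaidasov and Shikin \cite{ks} immersed a convex domain containing two horodiscs, and Tunitsky \cite{tun} considered further unbounded domains. In these examples, and in all others known to us in any dimension, the ideal boundary is at most countable.

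By an \emph{ideal polygon} we mean a set $\hull(E)\subset\Hy^2$, where $E$ is closed and has at least three points. Two ideal polygons are \emph{combinatorially equivalent} if a homeomorphism of the circle carries one set $E$ onto the other.

\begin{question}\label{q}
How large can the ideal boundary of an immersible convex domain be? When $n=2$, which combinatorial types of ideal polygon are immersible?
\end{question}

The known obstruction is the following.

\begin{theorem}[Efimov \cite{efimov}, Vorob'eva \cite{vor}]\label{half}
A half-plane of $\Hy^2$ has no $C^2$ isometric immersion into $\R^3$.
\end{theorem}

Thus for $n=2$ the ideal boundary contains no arc. We show that it can nevertheless have the largest possible Hausdorff dimension, and that this is so for every $n$.

\begin{theorem}\label{main}
There are constants $\rho,C>0$, depending only on $n$, with the following properties.

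{\rm(i)} Let $h:(0,1]\to(0,\infty)$ be non-decreasing, with $h(d)/d^{n-1}\to\infty$ as $d\to0$. Then there is a Cantor set $E\subset\R^{n-1}$ of positive Hausdorff $h$-measure such that the $\rho$-neighbourhood of $\hull(E)$ is immersible. In particular, $E$ can have Hausdorff dimension $n-1$.

{\rm(ii)} For each $\Lambda\ge C$ there is a Cantor set $E$ of Hausdorff dimension at least $n-1-C/\log\Lambda$ such that the $\rho$-neighbourhood of $\hull(E)$ has a smooth isometric immersion into $\R^{2n-1}$ with second fundamental form bounded by $\Lambda$.
\end{theorem}

Every closed nowhere dense subset of the circle lies in a Cantor set, as one sees by adding to each gap a Cantor set containing its endpoints. Any two Cantor sets in the circle are related by a homeomorphism of the circle. Since subsets of immersible sets are immersible, Theorems \ref{half} and \ref{main} give the answer to the second part of Question \ref{q}.

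\begin{corollary}
An ideal polygon is combinatorially equivalent to an immersible one if and only if it contains no half-plane.
\end{corollary}

We turn to the proof of Theorem \ref{main}. A pseudosphere with tiny radii covers the hull of a fine grid of ideal points, down to a height comparable to the radii. Below that height the hull consists of thin vertical necks. Along each neck we pass to a new pseudosphere, with a different centre and with tiny radii again. The next proposition says that the size of the neck need not depend on the new radii.

Let $V=\{y=0\}$ be the vertical axis, and put $t(y,z)=-\log|(y,z)|$. This is the arclength coordinate of the nearest point of $V$.

\begin{proposition}\label{neck}
There exist radii $\eps$ with $|\eps|\le\frac14$, numbers $L\ge1$ and $0<w\le\frac1{10}$, a point $P\in\R^m$ with $|P|=2$, and an isometry $G$ of $\Hy^n$ with $G(0)=0$ and $G(P)=\infty$, such that the following holds. For every $0<\eta\le1$ the tube
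$$T=\{\dist(\cdot,V)<w,\ -w<t<L+w\}$$
has a smooth isometric immersion $Y_\eta$ into $\R^{2n-1}$ which is congruent to $X_\eps$ where $t<w$, and congruent to $X_{\eta\eps}\circ G^{-1}$ where $t>L-w$. The second fundamental form of $Y_\eta$ is $O(1/\eta)$.
\end{proposition}

Assume this for the moment. Let $\delta>0$ be small, depending only on $n$, and let $B=\{|y|\le n\delta\}\subset\R^m$. The map $G$ is $C_0$-bi-Lipschitz on $B$, with $C_0$ independent of $\delta$. Let $N_1,N_2,\ldots\ge2$ be integers, to be chosen later, and put $\eta_k=\delta^2/N_k$. For $j\in\{0,\dots,N_k-1\}^m$ define the isometry
$$S_{k,j}(y,z)=(\delta j/N_k+\eta_ky,\ \eta_kz).$$
The set $S_{k,j}G(B)$ lies within $C_0n\delta\eta_k$ of the grid point $\delta j/N_k$. For fixed $k$ these sets are therefore contained in $B$ and at least $\delta/(2N_k)$ apart. For a word $\nu=(j_1,\dots,j_k)$ put
$$F_\nu=S_{1,j_1}G\cdots S_{k,j_k}G,\qquad M_\nu=F_\nu G^{-1},$$
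with $F_\emptyset$ the identity. Our Cantor set is
$$E=\bigcap_k\bigcup_{|\nu|=k}F_\nu(B).$$

We claim that for every non-empty word $\nu$,
\begin{equation}\label{caps}
M_\nu^{-1}(E)\subset G(B)\cup\{|y|\ge1/(2\delta)\},
\end{equation}
where the last set includes $\infty$. Let $\nu$ have length $k-1$, and suppose that either $\nu$ is empty or \eqref{caps} holds for it. Then $F_\nu^{-1}(E)$ is covered by the sets $S_{k,j}G(B)$ and, if $\nu$ is non-empty, by the ball $G^{-1}\{|y|\ge1/(2\delta)\}$. This ball shrinks to $P$ as $\delta\to0$. All of these sets except the $j$th are at distance at least $\delta/(2N_k)=\eta_k/(2\delta)$ from the $j$th grid point. Applying $S_{k,j}^{-1}$ gives \eqref{caps} for the word $\nu j$, and the claim follows by induction.

Let $\rho=w/10$, and let $\Omega$ be the $\rho$-neighbourhood of $\hull(E)$. As $\delta\to0$ the two caps in \eqref{caps} shrink to the endpoints of $V$. In the Klein model one sees that, for small $\delta$, their hull meets the slab $\{-1\le t\le L+1\}$ only within distance $w/2$ of $V$. Hence
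\begin{equation}\label{thin}
M_\nu^{-1}(\Omega)\cap\{-w<t<L+w\}\subset T.
\end{equation}

Introduce the half-spaces $H_\nu(c)=M_\nu\{t>c\}$, with $H_\emptyset(c)=\Hy^n$. If $|\nu|=k-1$, then $F_\nu^{-1}H_{\nu j}(c)$ is the half-ball of radius $e^{-c}\eta_k$ about the $j$th grid point. So for small $\delta$ the sets $H_{\nu j}(-w)$ are disjoint and lie in $H_\nu(L+w)$. Consequently $\Omega$ is covered by the open sets
\begin{align*}
\mathcal N_\nu&=\Omega\cap M_\nu\{-w<t<L+w\}\qquad(\nu\neq\emptyset),\\
\mathcal B_\nu&=\Omega\cap H_\nu(L-w)\setminus\bigcup_j\overline{H_{\nu j}(w)}.
\end{align*}
The only overlaps are those of $\mathcal N_{\nu j}$ with $\mathcal B_\nu$ and with $\mathcal B_{\nu j}$. In the coordinates $M_{\nu j}^{-1}$ they lie in $\{|t|<w\}$ and $\{|t-L|<w\}$ respectively.

Next we show that
\begin{equation}\label{high}
z>\eta_k/2\quad\text{on }F_\nu^{-1}(\mathcal B_\nu),\qquad|\nu|=k-1.
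\end{equation}
A point $(y',z')$ in the hull of a closed set $E'$ satisfies $z'\ge\dist(y',E')$, because the open half-ball of that radius about $y'$ misses the hull. Since $\rho\le1/100$, every point $q=(y,z)$ of $F_\nu^{-1}(\Omega)$ is therefore within Euclidean distance $3z/2$ of some $e\in F_\nu^{-1}(E)$. Suppose that $z\le\eta_k/2$. If $e\in S_{k,j}G(B)$, then $q$ is within $(\frac34+C_0n\delta)\eta_k<e^{-w}\eta_k$ of the $j$th grid point, so that $F_\nu(q)\in H_{\nu j}(w)$. Otherwise $\nu$ is non-empty and $q$ is within $O(\delta)$ of $P$. Then $q$ is outside the fixed half-space $G^{-1}\{t>L-w\}=F_\nu^{-1}H_\nu(L-w)$. In both cases $F_\nu(q)\notin\mathcal B_\nu$, which proves \eqref{high}.

For $|\nu|=k-1$ we now immerse $\mathcal B_\nu$ by $X_{\eta_k\eps}\circ F_\nu^{-1}$, and $\mathcal N_\nu$ by $Y_{\eta_k}\circ M_\nu^{-1}$. These maps are defined by \eqref{high} and \eqref{thin}. By \eqref{schur}, $X_{\eta_k\eps}\circ S_{k,j}$ is congruent to $X_\eps$. Together with Proposition \ref{neck}, this shows that the two maps on each overlap are congruent. The overlaps form a tree, so we may compose the maps successively with isometries of $\R^{2n-1}$ until they agree. Thus $\Omega$ is immersible, whatever the integers $N_k$ are.

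It remains to measure $E$. Let $\mu$ be the probability measure giving equal mass to the sets $F_\nu(B)$ with $\nu$ of a given length. Let $D\subset E$ have diameter $d>0$. Take the longest word $\nu$ with $D\subset F_\nu(B)$, and let $k$ be its length. The set $F_\nu^{-1}(D)$ meets at least two of the sets $S_{k+1,j}G(B)$, so its diameter $d'$ is at least $\delta/(2N_{k+1})$. It therefore meets at most $(6d'N_{k+1}/\delta)^m$ of them. Since $d\ge d'\prod_{i\le k}(\eta_i/C_0)$, we obtain
\begin{equation}\label{mass}
\mu(D)\le\Big(\frac{6d'}{\delta}\Big)^m\prod_{i\le k}N_i^{-m}\le A^{k+1}d^m,
\qquad d\le\prod_{i\le k}N_i^{-1},
\end{equation}
where $A$ depends only on $n$. The second bound holds because $C_0\eta_i\le1/N_i$ and $\diam B\le1$.

For (i), choose $N_k$ so large that $h(d)\ge A^{k+1}d^m$ whenever $d\le1/N_k$. Sets of small diameter have $k\ge1$, so they satisfy $\mu(D)\le h(\diam D)$. Hence $E$ has $h$-measure at least $1$. The choice $h(d)=d^m\log(e/d)$ gives dimension $m$.

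For (ii), take all $N_k$ equal to $N$. Then \eqref{mass} gives $\mu(D)\le Ad^{m-\log A/\log N}$, so $E$ has dimension at least $m-\log A/\log N$. On $F_\nu^{-1}(\mathcal B_\nu)$ we have $\eta_k/2<z\lesssim1$, because $F_\nu^{-1}(E)\subset\{|y|\le3\}$. The second fundamental form is therefore $O(N)$ on each $\mathcal B_\nu$ by \eqref{schur}, and on each $\mathcal N_\nu$ by Proposition \ref{neck}. Taking $N$ to be a small multiple of $\Lambda$ completes the proof of Theorem \ref{main}, subject to the Proposition.

\section{The Cauchy problem along a curve}

We use the description of immersions in principal coordinates due to Moore \cite{moore}, Tenenblat and Terng \cite{tt}, and Aminov \cite{aminov}. The unknowns are a vector $a=(a_i)$ and functions $\beta_{ij}$, $i\ne j$, of $x\in\R^n$. Form the column $\theta_i=a_i\,dx_i$ and the antisymmetric matrices
$$\omega_{ij}=\beta_{ji}\,dx_i-\beta_{ij}\,dx_j,\qquad\psi_{ij}=\beta_{ij}\,dx_i-\beta_{ji}\,dx_j.$$
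The equations are
\begin{equation}\label{sys}
\begin{split}
R&:=d\omega+\omega\wedge\omega+\theta\wedge\theta^t=0,\\
R'&:=d\psi+\psi\wedge\psi=0,\\
\alpha&:=da+\psi a=0.
\end{split}
\end{equation}
A direct computation shows that, for any $a$ and $\beta$,
\begin{equation}\label{torsion}
(d\theta+\omega\wedge\theta)_i=\alpha_i\wedge dx_i.
\end{equation}

Consider a solution with $|a|=1$ and all $a_i>0$ on a simply connected domain. The metric $\sum\theta_i^2$ has connection matrix $\omega$ and curvature $-1$. Since $R'=\alpha=0$, there is an orthogonal matrix $O$ with $dO=O\psi$ and first row $a^t$. The quadratic forms $\sum_iO_{ri}a_i\,dx_i^2$, $2\le r\le n$, with the trivial normal connection, satisfy the equations of Gauss, Codazzi and Ricci. So the solution determines an isometric immersion into $\R^{2n-1}$, up to congruence. Conversely, every immersion arises locally in this way \cite{moore}. For $X_\eps$ one has
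\begin{equation}\label{model}
x_i=\frac{y_i}{\eps_i},\quad a_i=\frac{\eps_i}{z}\quad(i<n),\qquad a_n=\sqrt{1-\frac{|\eps|^2}{z^2}},\quad dx_n=-\frac{dz}{za_n}.
\end{equation}
Permuting the $x_i$, or changing their signs, gives another solution with the same immersion.

Put $\ell^\pm_{ij}=dx_i\mp dx_j$ and $u^\pm_{ij}=\beta_{ji}\pm\beta_{ij}$, so that
\begin{equation}\label{waves}
\omega_{ij}\pm\psi_{ij}=u^\pm_{ij}\,\ell^\pm_{ij}.
\end{equation}
A curve $x(s)$ is \emph{non-characteristic} if $\dot x_i\ne\pm\dot x_j$ for all $i\ne j$. The next lemma is a smooth version of Cartan's analytic existence theorem. Its proof follows the usual scheme for involutive hyperbolic systems, as in \cite{yang}.

\begin{lemma}\label{cauchy}
Let $x(s)$ be a smooth non-characteristic curve, and let $\beta(s),a(s)$ be smooth with $\dot a=-\psi(\dot x)a$. Then \eqref{sys} has a smooth solution with these values near any compact subarc. Two solutions that agree along an open subarc agree in a neighbourhood of it.
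\end{lemma}

\begin{proof}
The function $x_1-x_2$ is strictly monotone along the curve. We may therefore use coordinates $x=x(s)+\sum_{k=1}^m\tau_kb_k$, where the $b_k$ form a basis of $\{x_1=x_2\}$. Each $\ell^\pm_{ij}(\partial_s)$ is a non-vanishing function of $s$.

Let $Q^\pm_{ij}=R_{ij}\pm R'_{ij}$. For any $a$ and $\beta$ we have
\begin{equation}\label{div}
Q^\pm_{ij}\wedge\ell^\pm_{ij}=0.
\end{equation}
Indeed, the terms $du^\pm_{ij}\wedge\ell^\pm_{ij}$ and $\theta_i\wedge\theta_j$ are multiples of $\ell^\pm_{ij}$. Modulo $\ell^\pm_{ij}$,
\begin{align*}
\omega_{ik}\wedge\omega_{kj}&\equiv(\beta_{ki}\beta_{jk}\mp\beta_{ik}\beta_{kj})\,dx_i\wedge dx_k,\\
\psi_{ik}\wedge\psi_{kj}&\equiv(\beta_{ik}\beta_{kj}\mp\beta_{ki}\beta_{jk})\,dx_i\wedge dx_k,
\end{align*}
so the remaining terms cancel. We also have the Bianchi identities
\begin{align*}
dR&=R\wedge\omega-\omega\wedge R+\vartheta\wedge\theta^t-\theta\wedge\vartheta^t,\\
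dR'&=R'\wedge\psi-\psi\wedge R',\\
d\alpha&=R'a-\psi\wedge\alpha,
\end{align*}
where $\vartheta$ is the form \eqref{torsion}. Their right-hand sides are linear in $R$, $R'$ and $\alpha$.

We add the variables $\tau_k$ one at a time. Suppose that $a,\beta$ have been defined on $\{\tau_k=\dots=\tau_m=0\}$, and that the pull-backs of $R,R',\alpha$ vanish there. For $k=1$ this is our hypothesis. Write $\tau=\tau_k$, and solve
$$Q^\pm_{ij}(\partial_s,\partial_\tau)=0,\qquad\alpha(\partial_\tau)=0.$$
By \eqref{waves}, this is a diagonal semilinear hyperbolic system for $u^\pm_{ij}$ and $a$. The time variable is $\tau$, the space variable is $s$, and $\tau_1,\dots,\tau_{k-1}$ are parameters. It has a unique smooth local solution, with finite speed of propagation.

On the enlarged manifold, \eqref{div} allows us to write each $Q=Q^\pm_{ij}$ as $\ell\wedge\varphi$, where $\ell=\ell^\pm_{ij}$ and $\varphi(\partial_s)=0$. The evolution equations say that $\varphi(\partial_\tau)=0$. For $l<k$ we then have
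$$dQ(\partial_s,\partial_\tau,\partial_{\tau_l})=\big(\ell(\partial_\tau)\partial_s-\ell(\partial_s)\partial_\tau\big)\varphi(\partial_{\tau_l}).$$
Also $d\alpha(\partial_\tau,Z)=\partial_\tau(\alpha(Z))$ for $Z=\partial_s$ and $Z=\partial_{\tau_l}$. The Bianchi identities thus give a linear homogeneous hyperbolic system for the remaining components of the forms $\varphi$ and $\alpha$. These components vanish at $\tau=0$, hence nearby. This completes the induction. Any solution of \eqref{sys} satisfies the successive evolution equations, which gives the uniqueness statement.
\end{proof}

\section{The construction of the neck}

We now prove Proposition \ref{neck}. The neck has three parts. In the first we make $V$ non-characteristic, in the second we change the centre of the pseudosphere, and in the third we reduce the radii. Only the third depends on $\eta$.

By \eqref{model}, the axis $V$ is an $x_n$-line of $X_\eps$. It is therefore characteristic when $n\ge3$.

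\begin{lemma}\label{tilt}
Let $|\eps|\le\frac14$. For some $L_1>0$, a neighbourhood of $V\cap\{0\le t\le L_1\}$ has a smooth isometric immersion into $\R^{2n-1}$ which is congruent to $X_\eps$ near $t=0$, and for which $V$ is non-characteristic at $t=L_1$.
\end{lemma}

\begin{proof}
Take the solution \eqref{model}, with $x=0$ at the point $(0,1)$. The rescaled pair $\lambda\beta(\lambda x)$, $a(\lambda x)$ solves the system obtained from \eqref{sys} by putting a factor $\lambda^2$ before $\theta\wedge\theta^t$. Lemma \ref{cauchy} holds for this system with the same proof. On any fixed ball the rescaled pair is smooth in $\lambda$ near $0$. At $\lambda=0$ it is the constant solution $\beta=0$, $a=a(0)$.

Restrict it to the non-characteristic line $x=s\cdot(1,2,\dots,n)$. For $i<n$ add $\kappa\phi_i(s)$ to $u^-_{in}$, where $\phi_i\in C_0^\infty((1,2))$ and $(i+n)\int\phi_i=2i\,a_i(0)$. Then recompute $a$ along the line from $\dot a=-\psi(\dot x)a$, starting at $s=0$. For small $\kappa$ and $\lambda$ the data are close to the constant solution on a long segment. The hyperbolic systems in the proof of Lemma \ref{cauchy} can then be solved on a large fixed ball, and the solution is smooth in $(\kappa,\lambda)$. Near $x=0$ it is the unperturbed solution.

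Follow the geodesic leaving $x=0$ in the $x_n$ direction for arclength $4n\,a_n(0)$. The components $p_i=a_i\dot x_i$ of its velocity satisfy $\dot p=-\omega(\dot x)p$. When $\kappa=\lambda=0$ it is the segment $0\le x_n\le4n$ of the $x_n$-axis.

When $\lambda=0$, the linearization of the system in $\kappa$ gives $du^\pm_{ij}\wedge\ell^\pm_{ij}=0$. Hence
$$u^-_{in}=\kappa\,\phi_i\Big(\frac{x_i+x_n}{i+n}\Big)+O(\kappa^2),$$
while the other $u^\pm_{ij}$, $i<j$, are $O(\kappa^2)$. At the end of the geodesic we therefore have $p_i=-\frac\kappa2(i+n)\int\phi_i+O(\kappa^2)$ for $i<n$. This means that
$$\dot x_i=-i\kappa+O(\kappa^2)\quad(i<n),\qquad\dot x_n=1/a_n(0)+O(\kappa).$$
This velocity is non-characteristic for small $\kappa\ne0$, and it remains so for small $\lambda>0$. Fix such $\kappa$ and $\lambda$, and undo the rescaling. A thin neighbourhood of the geodesic then develops isometrically into $\Hy^n$, extending the given identification near $x=0$. The geodesic is carried to a segment of $V$.
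\end{proof}

\begin{lemma}\label{join}
Suppose we are given two germs of solutions of \eqref{sys} with $|a|=1$ and $a_i>0$, and in each a non-characteristic unit speed geodesic through the base point. Then there is such a solution in a neighbourhood of a geodesic segment which agrees with the first germ and its geodesic at the initial point, and with the second at the final point. The agreement is up to translations, permutations and sign changes of the coordinates.
\end{lemma}

\begin{proof}
After permutations and sign changes, both velocities $\xi=\dot x$ lie in the open convex cone $\{\xi_1>\dots>\xi_{n-1}>|\xi_n|\}$. By convex interpolation and normalization, we can choose smooth $a(s)$ and $\xi(s)$ on an interval, agreeing with the two germs near its ends, with the following properties: $a$ is a unit vector with positive entries, $\xi$ lies in the cone, and $p=(a_i\xi_i)$ is a unit vector.

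Next choose antisymmetric matrices $\omega(s)$ and $\psi(s)$ with
$$\dot p=-\omega p,\qquad\dot a=-\psi a,$$
equal near the ends to the values of $\omega(\dot x)$ and $\psi(\dot x)$ in the two germs. This can be done with a partition of unity, because the conditions are affine and are satisfied by $p\dot p^t-\dot pp^t$ and $a\dot a^t-\dot aa^t$. Let $x(s)=\int\xi\,ds$, and define $\beta(s)$ by \eqref{waves}, that is, by $\omega_{ij}\pm\psi_{ij}=u^\pm_{ij}(\xi_i\mp\xi_j)$.

Lemma \ref{cauchy} gives a solution near this curve, which agrees with the germs near the ends. It has $|a|=1$ since $\psi$ is antisymmetric. The curve is a unit speed geodesic because $|p|=1$ and $\dot p=-\omega(\dot x)p$.
\end{proof}

For the third part let $P=\frac2{\sqrt m}(1,\dots,1)$, and let
$$\Gamma(s)=\big(\tfrac12(1-\tanh s)P,\ \sech s\big)$$
be the unit speed geodesic from $P$ to $0$.

\begin{lemma}\label{shrink}
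If $|\eps|$ is small enough, then for every $0<\eta\le1$ a neighbourhood of $\Gamma([-1,1])$ has a smooth isometric immersion into $\R^{2n-1}$ which is congruent to $X_\eps$ near $\Gamma(-1)$ and to $X_{\eta\eps}$ near $\Gamma(1)$. The three neighbourhoods do not depend on $\eta$, and the second fundamental form is $O_\eps(1/\eta)$.
\end{lemma}

\begin{proof}
We change one radius at a time. Fix $-1=s_0<s_1<\dots<s_m=1$, and let $\eps^l$ be the result of multiplying the first $l$ entries of $\eps$ by $\eta$. It suffices to find, for each $l$, an immersion of the slab $\{\frac12<z<2\}$ which is congruent to $X_{\eps^{l-1}}$ on a fixed neighbourhood of $\Gamma(s_{l-1})$, and to $X_{\eps^l}$ on a fixed neighbourhood of $\Gamma(s_l)$. These immersions can then be spliced along $\Gamma$.

Fix $l$, write $y=y_l$, and put $\sigma^2=\sum_{j\ne l}(\eps^l_j)^2$. We keep the components of \eqref{schur} with $j\ne l$. To complete them to an isometric immersion of the slab, we need an isometric immersion into $\R^3$ of the strip $\frac12<z<2$ with the metric
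$$\frac{dy^2}{z^2}+\Big(1-\frac{\sigma^2}{z^2}\Big)\frac{dz^2}{z^2}=dv^2+b(v)^2dy^2.$$
Here $b=1/z$, and $v$ is arclength on vertical lines. The curvature is $-k^2$, where $k=(1-\sigma^2/z^2)^{-1}$.

Following Rozhdestvenskii \cite{rozh} and Poznyak \cite{poz1}, we write the second fundamental form in terms of the slopes $r>\bar r$ of the asymptotic directions, as
$$\frac{2kb}{r-\bar r}\,(dy-r\,dv)(dy-\bar r\,dv).$$
The Gauss equation then holds. The Codazzi equations become
\begin{equation}\label{rp}
r_v+\bar r\,r_y=\frac{k'}{2k}(r-\bar r)-\frac{b'}{b}(r+\bar r)-bb'r^2\bar r,
\end{equation}
together with the equation obtained by exchanging $r$ and $\bar r$. This diagonal hyperbolic system remains regular when $r=\bar r$, and it has the solution $r=\bar r=0$. So smooth data of small $C^1$ norm on the line $z=1$ give a smooth solution on the whole strip. Its $C^1$ norm, and hence its speed of propagation, is small, uniformly in $\sigma\le\frac14$. Subtracting the two equations gives
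\begin{equation}\label{gap}
(\partial_v+\bar r\,\partial_y)(r-\bar r)=\Big(\bar r_y+\frac{k'}{k}-bb'r\bar r\Big)(r-\bar r).
\end{equation}
Thus $r-\bar r$ changes by at most a bounded factor along characteristics.

The three components of \eqref{schur} that we have discarded form a surface of revolution with the above metric. If its radius parameter is $e$, then
$$r=-\bar r=r_e:=ek\big(1-e^2b'^2\big)^{-1/2},$$
which is comparable to $e$. The coordinate $y$ is strictly decreasing along $\Gamma$. Choose a fixed smooth function $0\le\chi(y)\le1$ equal to $1$ near $\{y\ge y(\Gamma(s_{l-1}))\}$ and to $0$ near $\{y\le y(\Gamma(s_l))\}$. Prescribe
$$r=-\bar r=\chi\,r_{\eps_l}+(1-\chi)\,r_{\eta\eps_l}\quad\text{on }z=1.$$
These data have $C^1$ norm $O(|\eps|)$, uniformly in $\eta$. So for small $|\eps|$ the solution exists on the strip, and $r-\bar r\gtrsim\eta\eps_l$ by \eqref{gap}. Bonnet's theorem gives the immersion of the strip, with second fundamental form $O_\eps(1/\eta)$. The components that we kept obey the same bound.

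By finite speed of propagation, the solution coincides with the two rotational solutions on fixed neighbourhoods of the two half-strips $\{y\ge y(\Gamma(s_{l-1}))\}$ and $\{y\le y(\Gamma(s_l))\}$. The uniqueness in Bonnet's theorem gives the required congruences.
\end{proof}

To finish, fix $\eps$ with distinct entries, small enough for Lemma \ref{shrink}. By \eqref{model}, the velocity of $\Gamma$ in the principal coordinates of $X_\eps$ is
$$\dot x_i=-\frac{\sech^2s}{\sqrt m\,\eps_i}\quad(i<n),\qquad\dot x_n=\frac{\tanh s}{a_n}.$$
This is non-characteristic at $s=-1$ when $|\eps|$ is small. Apply Lemma \ref{join} to the germ at $t=L_1$ given by Lemma \ref{tilt}, and to the germ of $X_\eps$ along $\Gamma$ at $\Gamma(-1)$. Developing into $\Hy^n$, we obtain an immersion of a neighbourhood of a segment $V\cap\{0\le t\le L_2\}$. It is congruent to $X_\eps$ near $t=0$, and to $X_\eps\circ G^{-1}$ near $t=L_2$. Here $G$ is an isometry taking $\Gamma(s)$ to the point of $V$ with $t=L_2+1+s$. In particular $G(P)=\infty$ and $G(0)=0$.

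Continue this immersion by the one in Lemma \ref{shrink}, composed with $G^{-1}$, and put $L=L_2+2$. None of the neighbourhoods involved depends on $\eta$, so we can choose a single small $w$ for all $\eta$. This proves Proposition \ref{neck}, and with it Theorem \ref{main}. \qed

\section{Further remarks}

The two parts of Theorem \ref{main} cannot be combined: a bounded second fundamental form forces $\dim E<n-1$. If the bound is $\Lambda$, then $c\le a_i\le1$ with $c=(1+\Lambda^2)^{-1/2}$, since the $i$th principal normal has length $(a_i^{-2}-1)^{1/2}$. Suppose that the domain contains a ball of radius $r$. Then the inverse of the principal coordinates continues to a Euclidean ball of radius $r$, and its image covers a hyperbolic ball of radius $cr$. Comparing volumes, as in \cite{dov}, bounds $r$ in terms of $\Lambda$. A closed set whose hull contains no large ball is uniformly porous, and so has dimension less than $n-1$. Thus, with bounded second fundamental form, $n-1$ is the supremum of the possible dimensions and is not attained.

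For $n=2$ the axis $V$ is already non-characteristic, and Lemma \ref{tilt} is not needed. The system \eqref{sys} is then the sine-Gordon equation.

Our results answer Question \ref{q} in terms of Hausdorff dimension and of combinatorial type. They do not give a metric characterization of the immersible ideal polygons, and they do not decide whether $\Hy^n$ itself is immersible for $n\ge3$. The necks are thin, so a fixed proportion of the sphere at infinity is lost at each generation, and the sets $E$ constructed here have zero Lebesgue measure. The immersions are also far from being embeddings, since each pseudosphere is covered many times.

\end{document}
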